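\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\om}{\omega}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
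\title{Well-posed flows of $\SU(2)$-structures: a complete criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which members of the $72$-parameter family of second-order flows of $\SU(2)$-structures have short-time existence and uniqueness regardless of their lower-order terms. We attach to each flow an explicit real $9\times9$ matrix. The necessary and sufficient condition is that all its eigenvalues have positive real part, except possibly for one simple zero. Otherwise, either generic smooth data admit no solution, or a suitable lower-order term destroys uniqueness. For the harmonic Ricci-like flows of Fowdar and S\'a Earp, the range $9-4\sqrt5<\lambda+\mu/2<9+4\sqrt5$ becomes the sharp range $\lambda+\mu/2>0$. The existence theorem also covers the gradient flows of all positive definite quadratic torsion functionals, a degenerate flow associated with hypercomplex structures, and the gradient flow of the torsion energy of almost Hermitian structures.
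\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the Cauchy problem for flows of $\SU(2)$-structures on a closed $4$-manifold $M$, within the theory of flows of $H$-structures of \cite{FLMS}. Following work of Dwivedi, Gianniotis and Karigiannis on the $\mathrm{G}_2$ case \cite{DGK}, Fowdar and S\'a Earp \cite{FS} found that the second-order $\SU(2)$-flows form a $72$-parameter family, up to lower-order terms. They proposed to classify those with short-time existence and uniqueness. Their main analytic theorem \cite[\S5.3]{FS} establishes both properties for
\begin{equation}\label{eq:two}
\partial_t\bom=\Big(-2\Ric-\mu\sum_{i=1}^3\Lie_{(J_ia_i)^\sharp}g+\lambda\sum_{i=1}^3\dv(a_i)\om_i\Big)\diamond\bom+\mathrm{l.o.t.},
\end{equation}
when $9-4\sqrt5<\lambda+\frac\mu2<9+4\sqrt5$. They also treat some perturbations of \eqref{eq:two}, and leave the general case open.

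More recently, Fadel, Fowdar, Loubeau, Moreno and S\'a Earp \cite{FFLMS} proved existence and uniqueness for the Ricci-harmonic flow of any $H$-structure, and for the gradient flow of the torsion energy for several groups, including $\SU(m)$. They showed that for $\U(m)$ no first-order DeTurck modification makes the gradient flow strictly parabolic. For Riemannian metrics, Catino and Mantegazza \cite{CM} solved the Schouten flow, the endpoint of the Ricci--Bourguignon family \cite{CCDMM}, where one zero eigenvalue survives gauge fixing. These results give sufficient conditions for particular flows. Our aim is a necessary and sufficient condition for the whole $\SU(2)$ family.

\subsection{\texorpdfstring{$\SU(2)$}{SU(2)}-flows}

An $\SU(2)$-structure $\bom=(\om_1,\om_2,\om_3)$ determines a metric $g$, almost complex structures $J_i$, and torsion $1$-forms $a=(a_1,a_2,a_3)$, with $\nabla\om_i=a_k\otimes\om_j-a_j\otimes\om_k$ for cyclic $(i,j,k)$. Its variations have the form $A\diamond\bom$, where $A=B+\sum c_i\om_i$ and $B$ is the variation of $g$. Thus $a$ and $A$ are modelled on the $\SU(2)$-modules
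\[
\T:=(\Lambda^1)^3\cong\R^{12},\qquad \E:=\Sigma^2\oplus\Lambda^2_+\cong\R^{13}.
\]
We study the flows
\begin{equation}\label{eq:flow}
\partial_t\bom=\big(P(\nabla a)+N(a)\big)\diamond\bom .
\end{equation}
The \emph{principal part} $P:\Lambda^1\otimes\T\to\E$ is any equivariant linear map, and the \emph{lower-order term} $N:\T\to\E$ is any smooth equivariant map. Modulo terms quadratic in $a$, the expressions $P(\nabla a)$ are exactly the $72$-parameter family. They include those built from the Ricci and self-dual Weyl curvatures \cite[\S4.3, \S5.4]{FS}. By a \emph{solution} we always mean one that is smooth on $M\times[0,t_0]$ for some $t_0>0$.

\begin{definition}
A principal part $P$ is \emph{well posed} if, for every $N$ and every closed $M$, each smooth $\SU(2)$-structure is the initial value of a solution of \eqref{eq:flow}, and two solutions with the same initial value agree wherever both are defined.
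\end{definition}

\subsection{Main results}

Let $\V\cong\R^9$ be the space of pairs $(h,f)$, with $h$ a symmetric $3\times3$ matrix and $f\in\R^3$. For a unit covector $\xi$, define $\varpi_\xi:\E\to\V$ and $\iota_\xi:\V\to\T$ by
\begin{equation}\label{eq:maps}
\varpi_\xi(A):=\Big(B(J_i\xi,J_j\xi),\ c_i-\tfrac12B(\xi,J_i\xi)\Big),\qquad
\iota_\xi(h,f)_i:=f_i\,\xi-\tfrac12\sum_jh_{ij}J_j\xi .
\end{equation}
The \emph{reduced symbol} of $P$ is the endomorphism of $\V$ given by
\begin{equation}\label{eq:S}
Sv:=\varpi_\xi P(\xi\otimes\iota_\xi v).
\end{equation}
It is linear in $P$ and independent of $\xi$. Let $n_-$ and $n_0$ be the numbers of eigenvalues of $S$ with negative and with zero real part, counted with algebraic multiplicity. Since $S$ is real, $n_0=1$ means that the only eigenvalue on the imaginary axis is a simple zero.

\begin{theorem}\label{thm:main}
A principal part is well posed if, and only if, $n_-=0$ and $n_0\le1$. More precisely:
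\begin{enumerate}
\item If $n_0\le1$ and $n_-=0$, then for every $N$ and every smooth initial value, \eqref{eq:flow} has a unique short-time solution.
\item If $n_0\le1$ and $n_-\ge1$, then for every $N$ and every closed $M$, the initial values for which \eqref{eq:flow} has a solution form a meagre set in the $C^\infty$ topology.
\item If $n_0\ge2$, then for some $N$ the flow \eqref{eq:flow} has two solutions on the $4$-torus which agree at $t=0$ and differ at every small $t>0$.
\end{enumerate}
\end{theorem}

We draw the following consequences in \S\ref{sec:appl}.
\begin{itemize}
\item The principal part of \eqref{eq:two} is well posed if, and only if, $\lambda+\frac\mu2>0$. The Weyl-type terms added in \cite[\S5.4]{FS} do not alter this range (Corollary \ref{cor:ricci}).
\item We identify all quadratic torsion functionals whose gradient flow has a well-posed principal part. They include every positive definite one, and also the degenerate functional whose zeros are the hyper-Hermitian structures (Corollary \ref{cor:grad}).
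\item The gradient flow of the torsion energy of $\U(m)$-structures has short-time existence and uniqueness, despite the obstruction to strict parabolicity found in \cite{FFLMS} (Corollary \ref{cor:um}).
\end{itemize}

Several of the tools are classical. The gauge fixing is DeTurck's \cite{DeT}, and defining parabolicity by eigenvalues goes back to Petrovskii. Part 1 uses the method of pseudodifferential symmetrisers. The extra observation that handles the zero eigenvalue is that a real skew form vanishes on a line; this differs from the method of \cite{CM}, which adjoins the scalar curvature as a new unknown. Part 2 is a nonlinear instance of Hadamard's instability, see \cite{Met} for first-order systems. Part 3 adapts the cascades of frequencies in the linear counterexamples of Pli\'s and Cohen, see \cite{Pli} and \cite[\S13.6]{Hor}.

\subsection{Notation and conventions}

We use the conventions of \cite{FS}. In particular $g\diamond\om_i=\om_i$, and $\om_i\diamond\om_j=\om_k$ for cyclic $(i,j,k)$. On $1$-forms, $J_i\alpha=\alpha\circ J_i$, so that
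\[
J_1J_2=-J_3,\qquad g(\alpha\wedge\beta,\om_i)=g(\alpha,J_i\beta).
\]
We identify vectors with covectors, and write $\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$. Symbols are computed by replacing $\nabla$ with $\xi$, except in \S\ref{sec:energy}, where we use the usual pseudodifferential convention $i\xi$. The real span of $\SU(2)$ in $\mathrm{End}(\T)$ is a copy of $\HH$, which makes $\T$ a quaternionic vector space.

\section{The reduced symbol}

We first explain the meaning of \eqref{eq:maps} and \eqref{eq:S}. The identity $\Lie_Z\bom=\nabla_Z\bom+(\Lie_Zg-dZ^\flat)\diamond\bom$ of \cite[\S2.1]{FS} shows that $Z\mapsto\Lie_Z\bom$ has the injective symbol
\[
\ell_\xi(Z)=\xi\odot Z+\tfrac12\sum_ig(Z,J_i\xi)\,\om_i\in\E .
\]

\begin{lemma}\label{lem:symbol}
Let $|\xi|=1$.
\begin{enumerate}
\item The linearisation of $\bom\mapsto a$ has symbol $\iota_\xi\varpi_\xi(A)=\big(c_i\xi-\frac12B(J_i\xi,\cdot)\big)_i$.
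\item The map $\varpi_\xi$ is onto, with kernel $\im\ell_\xi$. The endomorphism induced on $\E/\im\ell_\xi\cong\V$ by the symbol of \eqref{eq:flow} is $S$, which does not depend on $\xi$.
\item The map $\iota_\xi$ is injective. Its image consists of those $a$ for which the $3$-forms $d\om_i=a_k\wedge\om_j-a_j\wedge\om_k$ satisfy $\xi\wedge d\om_i=0$. These images cover $\T$ as $\xi$ varies.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[\S3.1]{FS}, under the variation $A$ we have
\begin{equation}\label{eq:var}
\partial_t(a_i)_l=\nabla_lc_i+\tfrac12g(\Lambda\nabla B_l,\om_i)+c_k(a_j)_l-c_j(a_k)_l,\qquad(\Lambda\nabla B_l)_{pq}:=\nabla_pB_{lq}-\nabla_qB_{lp}.
\end{equation}
The symbol is therefore $c_i\xi-\frac12B(J_i\xi,\cdot)$. Expanding it in the orthonormal basis $\xi,J_1\xi,J_2\xi,J_3\xi$ proves 1.

Clearly $\varpi_\xi$ is onto and $\varpi_\xi\ell_\xi=0$, so $\ker\varpi_\xi=\im\ell_\xi$ by dimension. The symbol of \eqref{eq:flow} is $A\mapsto P(\xi\otimes\iota_\xi\varpi_\xi A)$, which induces $S$. For $\gamma\in\SU(2)$ we have $\iota_{\gamma\xi}=\gamma\iota_\xi$ and $\varpi_{\gamma\xi}\gamma=\varpi_\xi$. As $\SU(2)$ is transitive on unit covectors, this proves 2.

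The map $a\mapsto(d\om_i)$ is an isomorphism $\T\to(\Lambda^3)^3$, see \cite[\S2.2]{FS}. Since $d$ has symbol $\xi\wedge\cdot$, the image of $\iota_\xi$ lies in the subspace described in 3, and both have dimension $9$. Finally, any three $3$-forms on $\R^4$ are annihilated by $\xi\wedge\cdot$ for some unit $\xi$.
\end{proof}

\section{Existence and non-existence}\label{sec:exist}

In this section $H\subset\SO(n)$ is any closed subgroup acting transitively on the unit sphere, and $\E=\Sigma^2\oplus\mathfrak h^\perp$. We consider flows of $H$-structures $\psi$, with intrinsic torsion $T$, of the form
\begin{equation}\label{eq:Hflow}
\partial_t\psi=\big(P(\nabla T,\mathrm{Rm})+N(T)\big)\diamond\psi,
\end{equation}
where $P$ is linear, $N$ is smooth, and both are $H$-equivariant. Let $\ell_\xi$ again be the symbol of $Z\mapsto\Lie_Z\psi$. By diffeomorphism invariance, the symbol of \eqref{eq:Hflow} annihilates $\im\ell_\xi$. For $|\xi|=1$ it therefore induces an endomorphism $S$ of $\E/\im\ell_\xi$, whose conjugacy class is independent of $\xi$. Define $n_-$ and $n_0$ as before.

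\begin{theorem}\label{thm:H}
Parts 1 and 2 of Theorem \ref{thm:main} hold for \eqref{eq:Hflow} on any closed manifold.
\end{theorem}

\subsection{DeTurck's trick}

Fix a smooth structure $\psi_0$ with metric $g_0$, and let $X^k=g^{ij}\big(\Gamma^k_{ij}(g)-\Gamma^k_{ij}(g_0)\big)$. The \emph{modified flow} is obtained by adding $\Lie_X\psi$ to the right-hand side of \eqref{eq:Hflow}.

Pulling back a solution of the modified flow by the flow of $-X$ solves \eqref{eq:Hflow}. Conversely, let $\psi(t)$ solve \eqref{eq:Hflow}. The harmonic map heat flow $\partial_t\phi=\Delta_{g(t),g_0}\phi$, $\phi_0=\mathrm{Id}$, has a short-time solution by diffeomorphisms. Then $\phi_*\psi$ solves the modified flow, and $\phi$ is recovered from it by the ODE $\partial_t\phi=-X\circ\phi$; see \cite[Ch.~3, \S4]{CK}. Hence the two flows have short-time solutions for the same initial values. Also, short-time uniqueness for the modified flow implies it for \eqref{eq:Hflow}, and restarting extends this to any common interval of existence.

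Let $E$ be the $\E$-bundle of $\psi_0$, with its metric and a metric connection $D$. For some $\delta>0$, the structures $C^0$-close to $\psi_0$ are parametrised, by exponentiation, by sections $u$ of $E$ with $|u|\le\delta$. The modified flow becomes a real quasilinear system
\begin{equation}\label{eq:F}
\partial_tu=F(u):=\alpha^{ij}(x,u)D_iD_ju+b(x,u,Du).
\end{equation}
The symbol of $X$ is $B(\xi,\cdot)-\frac12(\tr B)\xi$, which equals $|\xi|^2Z$ when $B=\xi\odot Z$. So the symbol of $\Lie_X\psi$ takes values in $\im\ell_\xi$, and acts there as $|\xi|^2$. The modified symbol is thus block triangular. It follows that the eigenvalues of $\sigma:=\alpha^{ij}\xi_i\xi_j$ are those of $|\xi|_g^2S$, together with $|\xi|^2_g$ repeated $n$ times.

\subsection{An energy estimate}\label{sec:energy}

Assume that $n_0\le1$. Let $p_+$, $p_-$ and $\pi$ be the spectral projections of $\sigma$ for the open right half-plane, the open left half-plane and $0$. They are real, smooth in $(x,u,\xi)$ for $\xi\neq0$, even and homogeneous of degree $0$ in $\xi$. Moreover $\pi$ has rank at most one, and $\sigma\pi=\pi\sigma=0$. Set
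\[
\kappa:=\pi^t\pi+|\xi|^2\int_0^\infty\Big((e^{-s\sigma}p_+)^t(e^{-s\sigma}p_+)-(e^{s\sigma}p_-)^t(e^{s\sigma}p_-)\Big)ds,
\qquad y:=|\xi|\,(p_+,p_-):E\to E\oplus E.
\]
Then $\kappa$ is real, symmetric, even and of degree $0$, and
\begin{equation}\label{eq:lyap}
\kappa\sigma+\sigma^t\kappa=y^ty .
\end{equation}
Furthermore $\kappa$ is negative definite on $\im p_-$, and $\kappa+Cp_-^tp_-$ is positive definite for large $C$.

Quantise these symbols using a fixed partition of unity and real local frames. This gives operators $K=K(u)$, $Y$ and $\Pi$, with principal symbols $\kappa$, $y$ and $p_-$. We replace $K$ by its self-adjoint part, and note that $\Pi=0$ if $n_-=0$. Put $\Lambda=1+D^*D$, $\|w\|_s=\|\Lambda^{s/2}w\|_{L^2}$ and $\|w\|=\|w\|_0$.

We use the standard calculus, G\aa rding's inequality and the Gagliardo--Nirenberg--Moser inequalities \cite[Chs.~7 and 13]{Tay}. The calculus is needed only for operators of order at most $4$, in a fixed range of Sobolev spaces, so it involves a fixed number of derivatives of the symbols. Choose $r\ge2$ large enough to cover these. Below, the constants $c,C>0$ may depend on a bound for $\|u\|_{C^{r+4}}$ and on an integer $m$, but \emph{$r$ does not depend on $m$}.

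\begin{lemma}\label{lem:linear}
Let $L=\alpha^{ij}(x,u)D_iD_j+L_1$, where $L_1$ is a classical operator of order one with purely imaginary principal symbol. Then
\begin{align}
2\re\langle KLw,w\rangle&\le-\tfrac12\|Yw\|^2+C\|w\|^2,\label{eq:diss}\\
c\|w\|^2&\le\langle Kw,w\rangle+C\|\Pi w\|^2+C\|w\|_{-1}^2,\label{eq:gard}\\
\|\Pi w\|^2&\le C\big(\|Yw\|+\|w\|\big)\|w\|_{-1}.\label{eq:Pi}
\end{align}
The constant in \eqref{eq:diss} also depends on finitely many seminorms of $L_1$.
\end{lemma}
\begin{proof}
Consider the classical operators whose symbol, in local coordinates and real frames, has real leading term and purely imaginary second term. By the composition and adjoint formulae, this class is closed under products and adjoints. It contains $K$, $Y$ and $L$. Hence it contains the self-adjoint operator
\[
R:=KL+L^*K+Y^*Y,
\]
whose symbol of order two vanishes by \eqref{eq:lyap}. So $R$ has order one and principal symbol $i\beta$, with $\beta$ real and skew-symmetric. Since $\pi$ is real and has rank at most one, $\pi^t\beta\pi=0$. With $p=p_++p_-$, this gives
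\[
\beta=p^t\beta+\pi^t\beta p .
\]
As $|\xi|p$ is the sum of the two components of $y$, we obtain $R=Y^*R_1+R_2Y+R_3$, with each $R_i$ of order zero. Thus $|\langle Rw,w\rangle|\le C\|Yw\|\|w\|+C\|w\|^2$, and \eqref{eq:diss} follows.

Inequality \eqref{eq:gard} is G\aa rding's inequality for $\kappa+Cp_-^tp_-$. For \eqref{eq:Pi}, combine $\|\Pi w\|^2\le\|\Pi w\|_1\|\Pi w\|_{-1}$ with $\|\Pi w\|_1\le C(\|Yw\|+\|w\|)$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $u$ be a smooth solution of $\partial_tu=F(u)-\eps\Lambda^2u$ with $|u|\le\delta$. Here $0\le\eps\le1$, and $\eps=0$ unless $n_-=0$. For $m\ge1$ put $w=\Lambda^mu$ and $\mathcal E_m(u)=\langle K(u)w,w\rangle$. Then, uniformly in $\eps$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\mathcal E_m\le-\tfrac12\|Yw\|^2+C\big(1+\|w\|^2\big),\qquad\|w\|_{-1}\le C\|w\|^{1-\frac1{2m}}.
\end{equation}
\end{lemma}
\begin{proof}
The chain rule gives
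\[
\Lambda^mF(u)=\alpha^{ij}D_iD_jw+\mathcal Du+G .
\]
Here $\mathcal D$ is a real differential operator of order $2m+1$, whose coefficients depend on $(x,u,Du)$. The remainder $G$ is a sum of products $D^{l_1}u\cdots D^{l_q}u$, with coefficients depending on $(x,u,Du)$, in which $\sum_i\max(l_i-2,0)\le2m-2$. The Gagliardo--Nirenberg--Moser inequalities give $\|G\|\le C(1+\|w\|)$.

The operator $L_1=\mathcal D\Lambda^{-m}$ has order one and purely imaginary principal symbol, so \eqref{eq:diss} applies. The operator $\partial_tK$ is bounded on $L^2$, because $\|\partial_tu\|_{C^r}\le C$. If $n_-=0$ then $\kappa>0$, and $\re\langle K\Lambda^2w,w\rangle\ge-C\|w\|^2$ by G\aa rding's inequality. This proves the first estimate. The second is interpolation between $\|u\|_0\le C$ and $\|u\|_{2m}=\|w\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:H}}

\paragraph{Existence.}
Let $n_-=0$, and take $\psi_0$ to be the initial value. For $\eps>0$, consider
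\[
\partial_tu+\eps\Lambda^2u=F(u),\qquad u(0)=0.
\]
The semigroup $e^{-\eps t\Lambda^2}$ gains two derivatives with norm $O(t^{-1/2})$. So the contraction principle gives a smooth solution, which continues as long as its Sobolev norms stay bounded and $\sup|u|$ stays away from $\delta$.

Let $[0,t_\eps)\subset[0,1)$ be the largest interval on which this solution exists with $\|u\|_{C^{r+4}}<\delta/2$. Since $\Pi=0$, inequalities \eqref{eq:gard} and \eqref{eq:energy} give $c\|w\|^2\le\mathcal E_m+C$. Gr\"onwall's lemma then bounds every Sobolev norm of $u$ on $[0,t_\eps)$, uniformly in $\eps$. In particular $\|\partial_tu\|_{C^{r+4}}\le C$, so $t_\eps$ is bounded below independently of $\eps$. By the Arzel\`a--Ascoli theorem, a subsequence converges smoothly to a solution of \eqref{eq:F} as $\eps\to0$.

\paragraph{Uniqueness.}
Still with $n_-=0$, let $u,u'$ solve \eqref{eq:F} with the same initial value. Then $w=u-u'$ satisfies $\partial_tw=Lw$, where $L$ is as in Lemma \ref{lem:linear} and $L_1$ is a real differential operator with smooth coefficients. By \eqref{eq:gard}, the quantity $\langle Kw,w\rangle+C\|w\|_{-1}^2$ is equivalent to $\|w\|^2$. Its derivative is at most $C\|w\|^2$, by \eqref{eq:diss} and the boundedness of $\Lambda^{-1}L$. Hence $w=0$.

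\paragraph{Generic non-existence.}
Let $n_-\ge1$. The space of smooth structures is covered by countably many charts $\{|u|<\delta\}$, so it suffices to work in one. Let $\mathcal A_j$ be the set of initial values in the chart for which \eqref{eq:F} has a solution on $[0,1/j]$ with $|u|\le\delta$ and $\|u\|_{C^{r+4}}\le j$. Every initial value in the chart that admits a solution belongs to some $\mathcal A_j$. We show that $\mathcal A_j$ is nowhere dense.

Consider such a solution, at a time when $\mathcal E_m\le0$. Inequalities \eqref{eq:gard}, \eqref{eq:Pi} and \eqref{eq:energy} give
\[
\|w\|^2\le C\big(\|Yw\|+\|w\|\big)\|w\|^{1-\frac1{2m}},\qquad\text{hence}\qquad\|Yw\|\ge c\|w\|^{1+\frac1{2m}}-\|w\|.
\]
Since $|\mathcal E_m|\le C\|w\|^2$, it follows that
\[
\frac d{dt}\mathcal E_m\le-c\,|\mathcal E_m|^{1+\frac1{2m}}+C .
\]
If $\mathcal E_m$ were initially negative enough, it would reach $-\infty$ before time $1/j$. Therefore $\mathcal E_m\ge-C_{j,m}$ on $\mathcal A_j$, and by continuity on its closure, for every $m$.

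Now let $\mathcal O$ be a $C^\infty$-neighbourhood of some $u_0$ in the chart. Choose a local coordinate function $x_1$, and a non-zero smooth section $v$ of $\im p_-(x,u_0,dx_1)$ supported in the coordinate patch. For a sufficiently large fixed $l>r$, the sections
\[
u_k=u_0+k^{-l}\cos(kx_1)\,v
\]
lie in $\mathcal O$ for all large $k$, and $K(u_k)\to K(u_0)$ in norm. Taking $2m>l$, we find
\[
\lim_{k\to\infty}k^{2l-4m}\mathcal E_m(u_k)=\frac12\int_M|dx_1|^{4m}\big\langle\kappa(x,u_0,dx_1)v,v\big\rangle<0 .
\]
So $\mathcal E_m(u_k)\to-\infty$, and $\mathcal O$ is not contained in the closure of $\mathcal A_j$. \qed

\section{Non-uniqueness}

We return to $H=\SU(2)$ and prove part 3 of Theorem \ref{thm:main}. Since $n_0\ge2$, there is an $S$-invariant plane $W=\langle b_1,b_2\rangle\subset\V$ of one of two types:
\[
\text{(I)}\quad S(b_1+ib_2)=i\tau(b_1+ib_2),\ \ \tau\in\R;\qquad\qquad\text{(II)}\quad Sb_1=0,\ \ Sb_2=b_1 .
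\]
We shall construct two families of structures with the same initial value, and then define $N$ so that both are solutions. This requires a background whose torsion distinguishes the points at which it is evaluated, and a perturbation whose errors are smooth multiples of the change in torsion.

Let $M=\R^4/2\pi\mathbb Z^4$, with coordinates $s_1,\dots,s_4$. Everything will depend only on $p=(s_1,s_2,t)\in T^2\times[0,1]$, and $\partial_j=\partial/\partial s_j$. Structures will be given by global coframes, and tensors are identified with their components in these coframes.

\subsection{The background}

\begin{lemma}\label{lem:background}
There is a smooth family of coframes $e(p)$, with torsion $a(p)$, having the following properties. The components $\xi_j(p)$ of $ds_j$, for $j=1,2$, are unit covectors. The map
\[
\SU(2)\times T^2\times[0,1]\times W^2\to\T,\qquad(\gamma,p,z_1,z_2)\mapsto\gamma\big(a(p)+\iota_{\xi_1(p)}z_1+\iota_{\xi_2(p)}z_2\big),
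\]
is injective on the set $\{t=0,\ z=0\}$, and its differential is injective at each point of that set.
\end{lemma}
\begin{proof}
Fix a unit covector $\xi_1$ and put $U=\iota_{\xi_1}W$. There is a unit imaginary quaternion $q$ with $U\cap qU=0$. Indeed, if a first choice $q$ fails, then $U=\langle x,qx\rangle$ for some $x$, and any choice orthogonal to $q$ works. Put $\xi_2=q\xi_1$. Then $\xi_1\perp\xi_2$, and $\mathcal U:=\iota_{\xi_1}W+\iota_{\xi_2}W=U\oplus qU$ has dimension $4$.

Let $\E'=\{A\in\E:B(\xi_1,\xi_1)=B(\xi_2,\xi_2)=0\}$ and $\sigma_j=\iota_{\xi_j}\varpi_{\xi_j}$. We claim that
\begin{equation}\label{eq:onto}
\sigma_1\E'+\sigma_2\E'=\T .
\end{equation}
After rotating the triple we may assume that $\xi_2=J_1\xi_1$. We use the formula of Lemma \ref{lem:symbol}(1). The $c_i$ produce all components of the $a_i$ along $\xi_1$ and $\xi_2$. It remains to consider the components along $\eta_2=J_2\xi_1$ and $\eta_3=J_3\xi_1$. Through $\sigma_1$, we can prescribe those of $a_1$ freely, and those of $(a_2,a_3)$ to be any symmetric $2\times2$ matrix. Applying $\sigma_2$ to $B=\eta_2\otimes\eta_2+\eta_3\otimes\eta_3$ gives $(0,-\frac12\eta_3,\frac12\eta_2)$, which supplies the skew matrix. This proves \eqref{eq:onto}.

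For $u:T^2\to\E'$, put $\theta=\sigma_1\partial_1u+\sigma_2\partial_2u$. We claim that a generic $u$ satisfies:
\begin{itemize}
\item[(a)] $\HH\theta(s)+\mathcal U+\im d\theta_s$ has dimension $4+4+2$ at every $s\in T^2$;
\item[(b)] $\theta(s')\notin\HH\theta(s)$ whenever $s\ne s'$.
\end{itemize}
By \eqref{eq:onto}, for each non-zero $v\in\R^2$ the pair $(\theta,\partial_v\theta)\in\T^2$ is a surjective linear function of the $2$-jet of $u$. The condition $\theta\in\SU(2)\cdot\mathcal U$ has codimension at least $5$. Off that set, $\HH\theta+\mathcal U$ has dimension $8$. So the condition that $\partial_v\theta\in\HH\theta+\mathcal U$ for some direction $[v]\in\R P^1$ has codimension at least $3$. Thus (a) fails on a semialgebraic set of jets of codimension greater than $2$. Similarly, (b) fails on a semialgebraic set of pairs of jets of codimension $8>4$. The claim follows from Thom's jet and multijet transversality theorems \cite[Ch.~II, \S4]{GG}.

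Take a constant coframe $e_0$ in which $ds_j$ has components $\xi_j$. By the implicit function theorem, there is a smooth map $\Upsilon$ from a neighbourhood of $0\in\E'$ to the coframes with $|ds_1|=|ds_2|=1$, such that $\Upsilon(0)=e_0$ and $d\Upsilon_0(A)$ induces the variation $A\diamond\bom$. Set $e(p)=\Upsilon\big(\eps(1+t)u(s)\big)$. Then, in $C^1$,
\[
\eps^{-1}a(p)=(1+t)\theta(s)+O(\eps),\qquad\xi_j(p)=\xi_j+O(\eps).
\]
Rescale $z$ and $\T$ by $\eps$. At $\eps=0$ the required properties follow from (a) and (b), since the $\gamma$ and $t$ derivatives together span $\HH\theta$. They are open conditions in $C^1$, so they hold for small $\eps>0$.
\end{proof}

\subsection{The perturbation}

Given functions $y_j(s_j,t)\in W$, $j=1,2$, write $z_j=\partial_jy_j$ and $z=(z_1,z_2)$. Call a function \emph{negligible} if it equals $\mathsf Ez$, where $\mathsf E(p)$ is a smooth matrix function vanishing to infinite order at $t=0$.

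\begin{lemma}\label{lem:cascade}
There are smooth $y_1,y_2$, defined for small $t\geq0$ and vanishing to infinite order at $t=0$, such that $z\ne0$ everywhere in $\{t>0\}$ and the following are negligible:
\begin{itemize}
\item $y_j$ and $\partial_ty_j-S\partial_j^2y_j$, for $j=1,2$;
\item any product of two components of derivatives, of any order $\ge0$, of $y_1$ and $y_2$.
\end{itemize}
\end{lemma}
\begin{proof}
For $m\ge2$, let $k_m=2^m$, and let $j(m)\in\{1,2\}$ have the parity of $m$. Divide each $I_m=[\frac1{m+1},\frac1m]$ into five equal parts, numbered in increasing time. Choose smooth functions of $t$ as follows, with derivatives of each order bounded by a power of $m$.
\begin{itemize}
\item $\chi_m$ rises from $0$ to $1$ in the first part of $I_m$, falls to $0$ in the fourth part of $I_{m-1}$, and is locally constant elsewhere.
\item $\alpha_m$ decreases from $8$ to $1$ in the fifth part of $I_m$, and is locally constant elsewhere.
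\end{itemize}
Writing $k=k_m$, define
\begin{align*}
\text{(I)}\quad&v_m=b_1+ib_2,&\lambda_m&=-i\tau k^2+\alpha_mk^{2/3};\\
\text{(II)}\quad&v_m=b_1-(1+i)\alpha_mk^{-2/3}b_2,&\lambda_m&=(1+i)\alpha_mk^{4/3}.
\end{align*}
Thus $\re\lambda_m=\alpha_mk_m^{\,\omega}$, with $\omega=\frac23$ or $\frac43$. Set
\[
\zeta_m=C_m\exp\Big(ik_ms_{j(m)}+\int_0^t\lambda_m\Big),\qquad y_j=\sum_{j(m)=j}\chi_m\re(\zeta_mv_m).
\]
The constants $C_m>0$ are chosen so that $|\zeta_2|=1$ at $t=\frac12$, and $|\zeta_m|=|\zeta_{m+1}|$ at the end of the second part of $I_m$. Only the modes $m$ and $m+1$ occur on $I_m$, and they belong to different $y_j$.

\emph{Amplitudes.} Let $\rho(t)$ equal $|\zeta_{m+1}|$ on the first two parts of $I_m$, and $|\zeta_m|$ on the last three. It is continuous, and $(\log\rho)'\ge k_m^{2/3}$ on $I_m$. Integrating over $I_{m-1}$ shows that $\rho\le e^{-\sqrt{k_m}}$ on $I_m$, for large $m$. On the first four parts of $I_m$,
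\[
\re(\lambda_m-\lambda_{m+1})\ge(8-2^{4/3})k_m^{2/3}>5k_m^{2/3}.
\]
So, for large $m$, a mode has amplitude at most $e^{-\sqrt{k_m}}\rho$ wherever on $I_m$ its cut-off is changing. Each derivative of $y_j$ is bounded on $I_m$ by a power of $k_m$ times $\rho$. Hence $y_j$ is smooth and flat at $t=0$. The mode defining $\rho$ has cut-off equal to $1$, and $|\re(ik\zeta_mv_m)|\ge ck^{1/3}|\zeta_m|$. Therefore $|z|\ge c\rho>0$.

\emph{Very small terms.} Suppose that $G$ and each of its derivatives is bounded on $I_m$ by a power of $k_m$ times $e^{-\sqrt{k_m}}\rho$. Then $G$ is negligible, with $\mathsf E=Gz^t/|z|^2$. This covers the products in the statement. It also covers the terms $\dot\chi_m\re(\zeta_mv_m)$ in $\partial_ty_j$.

\emph{The remaining terms.} What is left of $y_j$ and $\partial_ty_j-S\partial_j^2y_j$ are sums of terms $\chi_m\re(\zeta_mv')$, where $v'$ is one of
\[
v_m,\qquad\dot v_m,\qquad(\lambda_m+k^2S)v_m .
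\]
The real and imaginary parts of $v_m$ form a basis of $W$. So there is a unique real $\mathsf E_m(t)\in\mathrm{End}(W)$ with $\mathsf E_m(ikv_m)=v'$. On the support of $\chi_m$ we then have $\chi_m\re(\zeta_mv')=\mathsf E_mz_{j(m)}$.

In type (I), $|\mathsf E_m|\le Ck^{-1}|v'|$ and $|v'|\le Ck^{2/3}$. In type (II), $|\mathsf E_m|\le Ck^{-1/3}|v'|$, which suffices for the first two choices of $v'$. For the third, $v'=-2i\alpha_m^2k^{2/3}b_2$, so that
\[
\mathsf E_mb_1=-2\alpha_m^2k^{-1/3}b_2,\qquad\mathsf E_mb_2=0 .
\]
In every case, $\mathsf E_m$ and each of its time derivatives is bounded by a power of $m$ times $2^{-m/3}$. The supports of $\chi_m$ and $\chi_{m+2}$ are separated by the fifth part of $I_{m+1}$. We can therefore patch together the $\mathsf E_m$ of a given parity, using cut-offs in these gaps. The resulting matrix is smooth and flat at $t=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

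Parts 1 and 2 are contained in Theorem \ref{thm:H}. For part 3, let $\bom$ be the family of Lemma \ref{lem:background}. Define its residual $R(p)\in\E$ by $\partial_t\bom=(P(\nabla a)+R)\diamond\bom$.

Choose smooth right inverses $\vartheta_j(p):\V\to\E$ of $\varpi_{\xi_j(p)}$. By Lemma \ref{lem:symbol}(2), there are smooth linear maps $Z_j(p):\V\to\R^4$ such that
\begin{equation}\label{eq:lift}
P(\xi_j\otimes\iota_{\xi_j}v)=\vartheta_jSv+\ell_{\xi_j}Z_jv\qquad(v\in\V).
\end{equation}
With $y_j$ as in Lemma \ref{lem:cascade}, put
\[
w=\sum_j\vartheta_jy_j,\qquad Z=-\sum_jZ_jz_j .
\]
Let $e'$ be the coframe obtained from $e$ by exponentiating $w$, so that $\bom'=\bom+w\diamond\bom+O(|w|^2)$. Let $a'$ be its torsion, and define $R'$ by
\[
\partial_t\bom'=\big(P(\nabla'a')+R'\big)\diamond\bom'+\Lie_Z\bom' .
\]

Expand $a'$ and $R'$ to first order in $y=(y_1,y_2)$. Lemma \ref{lem:symbol}(1) gives the leading term of $a'-a$. In $R'-R$, the terms involving $\ell_{\xi_j}Z_j\partial_j^2y_j$ cancel, by \eqref{eq:lift} and the choice of $Z$. We obtain
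\begin{align*}
a'-a&=\sum_j\iota_{\xi_j}z_j+(\text{linear in }y)+(\text{quadratic}),\\
R'-R&=\sum_j\vartheta_j\big(\partial_ty_j-S\partial_j^2y_j\big)+(\text{linear in }y,z)+(\text{quadratic}).
\end{align*}
The linear terms have smooth coefficients. By Taylor's theorem, the quadratic terms are smooth multiples of products of two derivatives of $y$. Lemma \ref{lem:cascade} now gives smooth families of linear maps $\mathsf A_p:W^2\to\T$ and $\mathsf B_p:W^2\to\E$ such that
\[
a'(p)=a(p)+\mathsf A_pz(p),\qquad R'(p)=R(p)+\mathsf B_pz(p).
\]
Moreover $\mathsf A_p(z_1,z_2)=\sum_j\iota_{\xi_j(p)}z_j$ at $t=0$.

By Lemma \ref{lem:background} and compactness, the map $\Phi(\gamma,p,\mathsf z)=\gamma\big(a(p)+\mathsf A_p\mathsf z\big)$ is an embedding on $\{t\le t_0,\ |\mathsf z|\le\delta\}$, for some $t_0,\delta>0$. Decrease $t_0$ so that $|z(p)|<\delta$ there. On the image of $\Phi$, define
\[
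N\big(\Phi(\gamma,p,\mathsf z)\big):=\gamma\big(R(p)+\mathsf B_p\mathsf z\big).
\]
This is a smooth equivariant map on a compact invariant submanifold with corners. Extend it smoothly to $\T$ and average over $\SU(2)$, which leaves these values unchanged. Then $N(a)=R$ and $N(a')=R'$.

So $\bom$ solves \eqref{eq:flow}, and so does the pull-back $\bom''$ of $\bom'$ by the flow of $-Z$. They agree at $t=0$. For $t>0$, the torsion of $\bom$ takes values in $\Phi(\{\mathsf z=0\})$, while that of $\bom''$ takes values in $\Phi(\{\mathsf z\ne0\})$. These sets are disjoint and $\SU(2)$-invariant, so $\bom(t)\ne\bom''(t)$.

The three cases are exhaustive, and the space of smooth structures on the torus is a non-empty Baire space. Hence $P$ is well posed exactly in the first case. \qed

\section{Applications}\label{sec:appl}

\subsection{Harmonic Ricci-like flows}

We put $J_0=\mathrm{Id}$, and treat together the modifications of \eqref{eq:two} considered in \cite[\S5.4]{FS}.

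\begin{corollary}\label{cor:ricci}
The eigenvalues of the reduced symbol of
\[
-2\Ric-\sum_{i=0}^3\sum_{j=1}^3\mu_{ij}\Lie_{(J_ia_j)^\sharp}g+\sum_{j=1}^3\lambda_j\dv(a_j)\om_j+g(da_1,\om_2)\,(\nu g+\nu'\om_1)
\]
are $1$, six times, and those of the matrix $\big(\lambda_j\delta_{ij}+\frac12\mu_{ij}\big)_{1\le i,j\le3}$. In particular, the principal part of \eqref{eq:two} is well posed if, and only if, $\lambda+\frac\mu2>0$, and this remains true after adding the last term with any $\nu,\nu'\in\R$. If $\lambda+\frac\mu2<0$, then \eqref{eq:two} has no solution for generic initial values, whatever the lower-order term.
\end{corollary}
\begin{proof}
For a covector $Z$ we have $\varpi_\xi(\xi\odot Z)=\big(0,-\frac12g(Z,J_l\xi)\big)_l$. The symbol of $-2\Ric$ is $B-\xi\odot\big(B(\xi,\cdot)-\frac12(\tr B)\xi\big)$, so its reduced symbol is $(h,f)\mapsto(h,0)$. By \eqref{eq:maps}, the symbols of $\dv(a_j)$ and $g(da_i,\om_j)$ are $f_j$ and $\frac12h_{ij}$. Also $g(J_i\iota_\xi(h,f)_j,J_l\xi)$ equals $\delta_{il}f_j$ plus terms in $h$. Hence $S(h,f)=(h',f')$, where
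\[
h'=h+\tfrac\nu2h_{12}\,\mathrm{Id},\qquad f'_l=\lambda_lf_l+\tfrac12\sum_j\mu_{lj}f_j+(\text{terms in }h).
\]
This is block triangular, and its first block is unipotent. For \eqref{eq:two}, the second block is $(\lambda+\frac\mu2)\mathrm{Id}$. The three signs of $\lambda+\frac\mu2$ thus give the three cases of Theorem \ref{thm:main}.
\end{proof}

\subsection{Gradient flows of quadratic functionals}

The invariant quadratic forms $Q$ on $\T$ form a $15$-dimensional space \cite[\S3.3]{FS}. By \eqref{eq:var} and integration by parts, the negative gradient flow of $\int_MQ(a)\,\mathrm{vol}$ has the form \eqref{eq:flow}, with $N$ quadratic. Any invariant inner product on $\E$ may be used to define the gradient.

\begin{corollary}\label{cor:grad}
The principal part of this flow is well posed if, and only if, one of the following holds:
\begin{enumerate}
\item $Q$ is positive definite;
\item $Q$ is positive semidefinite, and its null space is a quaternionic line $\HH a$ for which the associated $3$-forms $d\om_1,d\om_2,d\om_3$ are linearly independent.
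\end{enumerate}
In particular, short-time existence and uniqueness hold for the negative gradient flows of
\[
\int_M\sum_i\lambda_i|a_i|^2\,\mathrm{vol}\quad(\text{any }\lambda_i>0)\qquad\text{and}\qquad\int_M\sum_{i<j}|J_ia_i-J_ja_j|^2\,\mathrm{vol}.
\]
\end{corollary}
\begin{proof}
Regard $Q$ as a symmetric endomorphism. The symbol of the flow is $2(\iota_\xi\varpi_\xi)^tQ\,\iota_\xi\varpi_\xi$, so
\[
S=2(\varpi_\xi\varpi_\xi^t)(\iota_\xi^tQ\,\iota_\xi).
\]
The first factor is positive definite. Hence $S$ is diagonalisable over $\R$, and $n_-$ and $n_0$ are the index and nullity of $Q$ restricted to $\im\iota_\xi$. By Lemma \ref{lem:symbol}(3), $n_-=0$ if and only if $Q\ge0$.

Suppose that $Q\ge0$, with null space $\mathcal K$ of quaternionic dimension $d$. Then $n_0=\dim(\mathcal K\cap\im\iota_\xi)\ge4d-3$, which exceeds $1$ if $d\ge2$. If $\mathcal K=\HH a$, then by Lemma \ref{lem:symbol}(3) and equivariance, $n_0$ is the dimension of $\{\eta\in\Lambda^1:\eta\wedge d\om_i=0\text{ for all }i\}$. This equals $4-\dim\langle d\om_1,d\om_2,d\om_3\rangle$, and Theorem \ref{thm:main} gives the equivalence.

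The null space of the last functional consists of the triples $a_i=J_i\eta$. For these $d\om_i=-2\eta\wedge\om_i$, and the three forms are independent when $\eta\neq0$.
\end{proof}

The structure $J_i$ is integrable exactly when $J_ja_j=J_ka_k$, see \cite[\S2.2]{FS}. So the zeros of the last functional are precisely the hyper-Hermitian structures.

\subsection{Almost Hermitian structures}

\begin{corollary}\label{cor:um}
On a closed manifold of dimension $2m\ge4$, the negative gradient flow of $\int_M|T|^2\,\mathrm{vol}$ on $\U(m)$-structures, with the metric allowed to vary, has a unique short-time solution for every smooth initial value.
\end{corollary}
\begin{proof}
The flow has the form \eqref{eq:Hflow}, and $\U(m)$ is transitive on the sphere. Write $A=B+C\in\Sigma^2\oplus\mathfrak u(m)^\perp$ and let $|\xi|=1$. By the general variation formula for the torsion \cite{FLMS}, its symbol is, up to normalisation of the two terms,
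\[
\varsigma_\xi(A)(X)=\xi(X)\,C+\pi_{\mathfrak u(m)^\perp}\big(\xi\wedge B(X,\cdot)\big).
\]
The symbol of the flow is $2\varsigma_\xi^t\varsigma_\xi$, which is symmetric and non-negative. So $n_-=0$ and $n_0=\dim(\ker\varsigma_\xi/\im\ell_\xi)$.

Let $A\in\ker\varsigma_\xi$. Modulo $\im\ell_\xi$ we may assume that $B(\xi,\cdot)=0$. Taking $X=\xi$ gives $C=0$. Then, for every $X$, the decomposable form $\xi\wedge B(X,\cdot)$ has type $(1,1)$, which forces $B(X,\cdot)\in\R J\xi$. Hence $B$ is a multiple of $J\xi\otimes J\xi$. Thus $n_0\le1$, and Theorem \ref{thm:H} applies.
\end{proof}

\section{Discussion of results}

The threshold in Theorem \ref{thm:main} includes the phenomenon found in \cite{CM}. For $H=\SO(n)$ and the flow $\partial_tg=-2\Ric+2\varrho\,\mathrm{Scal}\,g$, the reduced symbol is $h\mapsto h-2\varrho(\tr h)\mathrm{Id}$ on symmetric forms on $\xi^\perp$. Its eigenvalues are $1$ and the simple eigenvalue $1-2(n-1)\varrho$. Theorem \ref{thm:H} therefore recovers the existence theorems of \cite{CCDMM,CM} on oriented manifolds, and shows that generic metrics admit no solution when $\varrho>\frac1{2(n-1)}$.

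In part 3 of Theorem \ref{thm:main}, `for some $N$' cannot be replaced by `for every $N$'. The flow $\partial_t\bom=-2\Ric\diamond\bom$ has $n_0=3$, yet it is uniquely solvable, being the Ricci flow followed by a linear ODE. The term $N$ constructed above is smooth but is not claimed to be polynomial. We have not determined which particular lower-order terms, for instance which quadratic ones, give existence and uniqueness when $n_0\ge2$.

\end{document}
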